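\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\Ord}{{\mathrm O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Quantum ergodicity beyond the logarithmic barrier for quantum graphs
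with arbitrary bond lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For regular expanders with few short cycles, quantised with equi-transmitting
scattering matrices, Brammall and Winn bounded the quantum variance by
$\Ord(1/\log B)$, whatever the lengths of the $B$ bonds. We pass this
logarithmic barrier without giving up the uniformity. Apart from a
super-exponentially small proportion of regular graphs, the variance is
$\Ord(\log\log B/(\log B)^2)$ simultaneously for all lengths, all
equi-transmitting matrices and all energies, and the remainder in Weyl's law
improves by the same factor. Our proof shows that a failure of the
quantum--classical correspondence, even long after the Ehrenfest time, would
allow the graph to be described with too few bits. The results apply to
almost every regular graph and almost every Ramanujan graph.
\end{abstract}

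\section{Introduction}

Since the work of Kottos and Smilansky \cite{KS}, quantum graphs have served
as a testing ground for questions in quantum chaos. One such question is how
quickly eigenfunctions equidistribute. For a system with eigenfunctions
$\phi_j$ and energy levels $E_j$, and an observable $A$ with classical average
$\bar A$, this is measured by the quantum variance
\begin{equation}\label{eq:intro}
 \frac1{\#\{E_j\leq E\}}\sum_{E_j\leq E}
 \left|\langle\phi_j,A\phi_j\rangle-\bar A\right|^2 .
\end{equation}
If quantum and classical evolution agree up to time $T$, and the classical
dynamics mix rapidly, then \eqref{eq:intro} is $\Ord(1/T)$. For a general
chaotic system the agreement is known only on the scale of the Ehrenfest time,
which is logarithmic in $E$. This gives the bound $\Ord(1/\log E)$ on
negatively curved manifolds \cite{Zel,Sch1}, and the same time scale limits
B\'erard's estimate for the Weyl remainder \cite{Ber}. The obstruction can be
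real, since some quantised cat maps attain the logarithmic bound \cite{Sch2}.

On graphs the large parameter is the number $B$ of bonds. Brammall and Winn
\cite{BW} considered regular expanders with few short cycles, quantised with
the equi-transmitting matrices of \cite{HSW}, and obtained a variance
$\Ord(1/\log B)$. Their theorem holds for \emph{every} choice of bond lengths
and of equi-transmitting matrices. Physical arguments predict algebraic decay
for generic lengths \cite{GKP}, and \cite{BW} closes with the problem of going
beyond the logarithm. The quantum ergodicity theorems for discrete graphs in
\cite{ALM,AS,BLS}, and for quantum graphs at bounded energy in
\cite{ISW,AISW}, also compare the graph with its local limit, and on an
expander such a comparison stops at distances of order $\log B$.

Far finer results are known when the operator is specified independently of a
random graph. The adjacency matrix of a random regular graph obeys a local law
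down to almost optimal scales \cite{BHY,HY} and has universal bulk statistics
\cite{OAI,HHW}. For equi-transmitting random regular graphs with independent
random lengths, Maltsev and Osman \cite{MO} have computed spectral
fluctuations on polynomially small scales. Results of this kind do not cover
all choices of lengths on a given graph. The lengths supply $B$ free phases,
which may be tuned to that graph so as to make its long cycles interfere
constructively.

In this article we show that on almost every graph no such tuning can keep the
variance at the logarithmic level. Precise statements are in the next section.
We establish the quantum--classical correspondence up to times of order
$(\log B)^2/\log\log B$, for all lengths and all equi-transmitting matrices at
once, with no average over energy. To our knowledge the resulting bounds, for
the variance and for the Weyl remainder, are the first to improve on the
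logarithm with the uniformity of \cite{BW}. We do not reach an algebraic rate,
and we do not treat any individual explicit graph.

Our method is compression. If the correspondence fails, then waves can be used
to locate bonds that have been deleted, and so the graph has an unusually
short description. Arguments of this kind come from complexity theory, where
they show that a random permutation is hard to invert even with advice
\cite{GT,DTT}, including for quantum algorithms \cite{NABT}. Random deletion
is used in a related way for locally decodable codes \cite{KT}. Here the
lengths and scattering matrices play the part of the advice. They take too
many bits to describe for a single round of deletions to be of use, and the
main work is to show that of order $\log B$ rounds can be carried out.

\section{Notation and statement of results}

\subsection{Quantum graphs}

Fix $d\geq4$ and put $q=d-1$. Let $\cG_{n,d}$ be the set of simple $d$-regular
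graphs on the vertices $1,\ldots,n$. Such a graph has $B$ bonds, and we write
$N=2B=nd$. Numbering the bonds at each vertex identifies their \emph{ends}
with the set $\cH=\{1,\ldots,n\}\times\{1,\ldots,d\}$. The graph is then
described by a \emph{pairing}, that is, an involution $\iota$ of $\cH$ without
fixed points, which exchanges the two ends of each bond. Let $J$ be the
permutation matrix of $\iota$. We identify a directed bond with its initial
end. An $N\times N$ matrix is called \emph{block-diagonal} if it connects only
ends at the same vertex.

A $d\times d$ unitary matrix is \emph{equi-transmitting} if its diagonal
vanishes and its other entries have modulus $q^{-1/2}$. Such matrices exist,
for instance, when $d\geq4$ is a power of $2$ or $d-1$ is an odd prime
\cite{HSW}. A \emph{quantisation} of the graph consists of a length $L_b>0$
for each bond and an equi-transmitting matrix $\sigma_v$ for each vertex. Its
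evolution operator is
\begin{equation}\label{eq:U}
 U(k)=\rme^{\rmi k\mathbf L}J\sigma=J\,\rme^{\rmi k\mathbf L}\sigma,
 \qquad \sigma=\bigoplus_v\sigma_v,\quad k\in\R,
\end{equation}
where $\mathbf L$ is the diagonal matrix of lengths of directed bonds. The
blocks of $\rme^{\rmi k\mathbf L}\sigma$ are again equi-transmitting, so a
statement about $J\sigma$ for all $\sigma$ covers all lengths and all $k$.

The \emph{spectrum} consists of the numbers $0<k_1\leq k_2\leq\cdots$ at which
$U(k)$ has the eigenvalue $1$, repeated according to its multiplicity. We let
$\Phi_m\in\C^N$ be corresponding unit eigenvectors, chosen orthonormal within
each eigenspace, and write $\cL=\sum_bL_b$ for the total length of the $B$
bonds.

The classical dynamics are given by $M_{bc}=|U(k)_{bc}|^2$. Thus $M=JP$, where
$P$ is block-diagonal with zero diagonal and all other entries in its blocks
equal to $1/q$. For $t<0$, the symbol $M^t$ will mean the transpose of
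$M^{|t|}$.

\subsection{Notions of graph theory}

Fix $\beta\in(0,d)$ and $a\in(0,1)$, and put $\ell=\lfloor a\log n\rfloor$. A
vertex is \emph{tree-like} if distinct non-backtracking walks of length at
most $\ell$ starting from it end at distinct vertices. We call a graph in
$\cG_{n,d}$, or a pairing describing it, \emph{admissible} if
\begin{itemize}
\item[(E)] apart from one eigenvalue $d$, the spectrum of its connectivity
matrix lies in $[-d+\beta,d-\beta]$;
\item[(C)] all but at most $n^{1-a}$ of its vertices are tree-like.
\end{itemize}
These are the conditions of expansion and of few short cycles under which the
main theorem of \cite{BW} gives $\Ord(1/\log B)$. Throughout, constants may
depend on $d$, $\beta$ and $a$, and $n$ is sufficiently large in terms of
them.

\subsection{Quantum ergodicity for arbitrary lengths}

An \emph{observable} is a vector $f\in\C^N$, normalised so that
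$\|f\|_\infty\leq1$. Let $\Op(f)$ be the diagonal matrix with entries $f$, and
let $\langle f\rangle=N^{-1}\tr\Op(f)$. Given an orthonormal eigenbasis
$\{\phi_j(k)\}$ of $U(k)$, put
\begin{equation}
 V(f,k)=\frac1N\sum_{j=1}^N
 \bigl|\langle\phi_j(k),\Op(f)\phi_j(k)\rangle-\langle f\rangle\bigr|^2 .
\end{equation}
The quantum variance of \cite{BW} is the mean of $V(f,k)$ over $k>0$. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $\delta=\log\log B/(\log B)^2$. There are a constant $C$ and a set
$\mathcal E\subset\cG_{n,d}$, with
$|\mathcal E|\leq(\log n)^{-n}|\cG_{n,d}|$, such that the following hold for
every admissible graph outside $\mathcal E$, every quantisation of it, and
every observable $f$.
\begin{itemize}
\item[\rm(i)] For every $k$ and every orthonormal eigenbasis of $U(k)$,
\[
 V(f,k)\leq C\delta .
\]
\item[\rm(ii)] For every bounded interval $I\subset(0,\infty)$,
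\[
 \Bigl|\#\{m:k_m\in I\}-\frac{\cL}{\pi}|I|\Bigr|\leq CB\delta .
\]
\item[\rm(iii)] If $1\leq L_b\leq L_{\max}$ for all $b$, then for every
bounded interval $I\subset(0,\infty)$ with $|I|\geq C'\delta$,
\[
 \frac1{\#\{m:k_m\in I\}}\sum_{k_m\in I}
 \bigl|\langle\Phi_m,\Op(f)\Phi_m\rangle-\langle f\rangle\bigr|^2
 \leq C'\delta ,
\]
where $C'$ may also depend on $L_{\max}$.
\end{itemize}
\end{theorem}

The exceptional set is chosen first, so the lengths, scattering matrices,
energy and observable may all depend on the graph. The lengths may be equal,
commensurate or incommensurate. Part (iii) concerns the eigenfunctions of the
quantum graph itself, in short windows at any energy.

Theorem \ref{thm:main} is a consequence of a correspondence principle which
holds beyond the Ehrenfest time, with an algebraically small error.

\begin{theorem}\label{thm:corr}
There is a constant $c>0$ with the following property. Let $T$ be an integer
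with $1\leq T\leq c(\log n)^2/\log\log n$. Outside a set containing at most a
proportion
\begin{equation}\label{eq:exceptional}
 \exp\bigl(-c\,n(\log n)^2/T\bigr)
\end{equation}
of $\cG_{n,d}$, every admissible graph satisfies
\begin{equation}\label{eq:corr}
 \frac1N\Bigl|\tr\bigl(\Op(g)^*U(k)^s\Op(f)U(k)^{-t}\bigr)
 -\delta_{st}\langle g,M^tf\rangle\Bigr|\leq n^{-c}
\end{equation}
for all quantisations, all $k\in\R$, all observables $f,g$ and all integers
$|s|,|t|\leq T$.
\end{theorem}

In section \ref{sec:semi} we reduce \eqref{eq:corr} to a bound for certain
sums over closed non-backtracking walks. In section \ref{sec:dyn} we use the
classical dynamics to show that such a sum can be large only if it involves at
least half of the graph. Section \ref{sec:count} contains the counting
argument. The theorems are proved in section \ref{sec:proofs}, and examples
are discussed in section \ref{sec:examples}.

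\section{Semi-classical argument}\label{sec:semi}

Let $\cA$ be the set of block-diagonal matrices with zero diagonal and
operator norm at most $1$. We call its members \emph{letters}. Let
$\cF\subset\cA$ consist of the letters whose entries all have modulus at most
$q^{-1/2}$, so that $\sigma,\sigma^*\in\cF$. Both sets are preserved by
multiplication, on either side, by diagonal matrices of norm at most $1$.

A \emph{word} of length $t$ and \emph{type} $\nu\in\{1,2\}$ is a sequence of
letters $A_1,\ldots,A_t$ in which at most $\nu$ positions are designated
\emph{exceptional}, and the letters in the remaining positions take at most
two values, both in $\cF$. For a given pairing we define
\begin{equation}
 \Theta_\nu(t)=\frac1N\sup\bigl|\tr(A_1JA_2J\cdots A_tJ)\bigr|,
\end{equation}
the supremum being over all words of length $t$ and type $\nu$. Because
letters have zero diagonal, the trace is a sum over closed non-backtracking
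walks of length $t$.

Let $\theta=n^{-\kappa}$, where the constant $\kappa>0$ will be fixed in
proposition \ref{prop:escape}. We say that the pairing is \emph{good up to
time $t$} if
\begin{equation}\label{eq:good}
 \Theta_\nu(u)\leq\theta^{3-\nu}\qquad
 \text{for $\nu=1,2$ and $1\leq u\leq t$.}
\end{equation}
The use of two different thresholds is what will allow an induction on $t$ to
close. We first show that traces control diagonal entries.

\begin{lemma}\label{lem:loop}
Let $Z=A_1JA_2J\cdots JA_r$, where the $A_i$ are letters. Let $e\in\{0,1\}$,
and suppose that all but at most $e$ of $A_2,\ldots,A_{r-1}$ belong to a
two-element subset of $\cF$. Then
\begin{equation}
 \sum_{h\in\cH}|Z_{hh}|\leq 2N\sum_{u=1}^{r-1}\Theta_{e+1}(u).
\end{equation}
\end{lemma}

\begin{proof}
For $r=1$ the left-hand side vanishes. For $r\geq2$, write it as $\tr(DZ)$
with $D$ diagonal and unitary. We have $A_rDA_1=D'+2O$, where $D'$ is diagonal
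with $\|D'\|\leq1$ and $O\in\cA$. Hence
\[
 \tr(DZ)=2\tr(OJA_2J\cdots A_{r-1}J)+\tr(D'JA_2J\cdots A_{r-1}J).
\]
The first term has modulus at most $2N\Theta_{e+1}(r-1)$. If $r=2$, the second
is $\tr(D'J)=0$. Otherwise it equals $\tr(JD'J\,Z')$ with
$Z'=A_2J\cdots JA_{r-1}$. Since $JD'J$ is diagonal, its modulus is at most
$\sum_h|Z'_{hh}|$, and the result follows by induction on $r$.
\end{proof}

\begin{proposition}\label{prop:reduce}
If the pairing is good up to time $2T$, then the left-hand side of
\eqref{eq:corr} is at most $9T^2\theta$, for all quantisations, all $k$, all
observables and all $|s|,|t|\leq T$.
\end{proposition}

\begin{proof}
By \eqref{eq:U} we may take $U=J\sigma$. Suppose first that $s\geq t\geq0$.
Separating off the diagonal gives $\sigma\Op(f)\sigma^*=\Op(Pf)+2O(f)$ with
$O(f)\in\cA$, so that $U\Op(f)U^{-1}=\Op(Mf)+2JO(f)J$. As $Mf$ is again an
observable, we can iterate:
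\begin{equation}\label{eq:duhamel}
 U^s\Op(f)U^{-t}=U^{s-t}\Op(M^tf)
 +2\sum_{j=0}^{t-1}JZ_jJ,
\end{equation}
where $Z_j=(\sigma J)^{s-t+j}\,O(M^{t-1-j}f)\,(J\sigma^*)^j$. Each $Z_j$ has
at most $2T$ letters, all but one equal to $\sigma$ or $\sigma^*$. Lemma
\ref{lem:loop} therefore gives
\[
 \bigl|\tr(\Op(g)^*JZ_jJ)\bigr|\leq\sum_h|(Z_j)_{hh}|\leq4NT\theta ,
\]
and the sum in \eqref{eq:duhamel} contributes at most $8NT^2\theta$ to the
trace in \eqref{eq:corr}. The first term of \eqref{eq:duhamel} contributes
$\langle g,M^tf\rangle$ if $s=t$. If $s>t$ it contributes the trace of a word
of type $1$, which has modulus at most $N\theta^2$.

The case $t\geq s\geq0$ follows by complex conjugation, and the case
$s,t\leq0$ by cyclicity of the trace. If $s>0>t$, we absorb each observable
into the preceding $\sigma$ and obtain a word of type $2$ and length at most
$2T$, whose trace has modulus at most $N\theta$. The case $s<0<t$ follows by
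conjugation.
\end{proof}

\section{Dynamical argument}\label{sec:dyn}

\subsection{The classical random walk}

Decay of correlations for $M$ was proved in \cite{BW}. We need a slightly
different form, together with an escape estimate of the kind familiar for
walks on expanders \cite{HLW}. Let $\one\in\C^N$ be the vector of ones, and
for $S\subset\cH$ let $\chi_S$ be the coordinate projection onto $S$.

\begin{lemma}\label{lem:gap}
Assume {\rm(E)} and let $\lambda=1-4\beta/(9d)$. Then
$\|M^2f\|\leq\lambda\|f\|$ for $f\perp\one$. If $|S|\leq N/2$, then
$\|\chi_SM^2\chi_S\|\leq(1+\lambda)/2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the vectors that are constant at
each vertex, and put $\tilde P=(1-q^{-1})\Pi+q^{-1}I$. Then
$P=(2\Pi-I)\tilde P=\tilde P(2\Pi-I)$. The matrices $J$ and $2\Pi-I$ are
unitary and fix $\one$, so $M^2=JPJP$ has the same norm on $\one^\perp$ as
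$\tilde PJ\tilde P$. The latter is $(1-q^{-1})^2\,\Pi J\Pi$ plus terms of total
norm at most $1-(1-q^{-1})^2$. On the range of $\Pi$, the operator $\Pi J\Pi$
is $d^{-1}$ times the connectivity matrix, so its norm on $\one^\perp$ is at
most $1-\beta/d$. As $q\geq3$, the first claim follows.

Let $\Pi_0$ be the orthogonal projection onto $\one$. Since $M$ is doubly
stochastic, $\|M^2-(1-\lambda)\Pi_0\|\leq\lambda$. The second claim follows
from $\|\chi_S\Pi_0\chi_S\|=|S|/N$.
\end{proof}

\subsection{Words on a partially deleted graph}

A \emph{weight} is a vector $w\in\C^N$ with $\|w\|_\infty\leq1$, and products
of weights are taken componentwise. Put $J_w=\Op(w)J\Op(w)$. Setting $w_h=0$
deletes the bond with end $h$, and we write $w^h$ for the weight obtained from
$w$ in this way. For a given word of length $t$, let
\begin{equation}
 \Psi(w)=\tr(A_1J_wA_2J_w\cdots A_tJ_w).
\end{equation}
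This is a homogeneous polynomial of degree $2t$ in $w$. Changing one factor at
a time, we find that
\begin{equation}\label{eq:lip}
 |\Psi(w)-\Psi(w^h)|\leq2t,\qquad
 |\Psi(w)-\Psi(w')|\leq2tN\|w-w'\|_\infty
\end{equation}
for all weights $w,w'$. The first bound uses the fact that $J_w-J_{w^h}$ has
trace norm at most $2$.

\begin{proposition}\label{prop:escape}
There is a constant $0<\kappa\leq\min\{a/4,1/20\}$ such that, with
$\theta=n^{-\kappa}$, the following holds for every admissible pairing, every
word of either type and every weight $w$. If $t\leq\ell$, or if the support of
$w$ has at most $N/2$ elements, then $|\Psi(w)|\leq N\theta^4$.
\end{proposition}

\begin{proof}
If $t\leq\ell$, no non-backtracking walk of length $t$ returns to a tree-like
starting vertex. At most $dn^{1-a}$ diagonal entries of
$A_1J_w\cdots A_tJ_w$ are then non-zero, and so
$|\Psi(w)|\leq Nn^{-a}\leq N\theta^4$.

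Now let $t>\ell$, and let $w$ have support $S$ with $|S|\leq N/2$. The word
has $r=\lfloor\ell/3\rfloor$ cyclically consecutive letters in $\cF$, which we
may take to be $A_1,\ldots,A_r$. With $Y=A_1J_w\cdots A_rJ_w$, the
Cauchy--Schwarz inequality gives $|\Psi(w)|^2\leq N\sum_{h,h'}|Y_{hh'}|^2$. If
$h$ lies at a tree-like vertex, then at most one walk contributes to
$Y_{hh'}$, whence $|Y_{hh'}|^2\leq((P\chi_SJ)^r)_{hh'}$. Each of the other
rows has norm at most $1$. Therefore
\[
 \sum_{h,h'}|Y_{hh'}|^2\leq Nn^{-a}
 +\langle\one,\chi_S(M\chi_S)^{r-1}\one\rangle
 \leq Nn^{-a}+N\Bigl(\frac{1+\lambda}2\Bigr)^{\lfloor(r-1)/2\rfloor}.
\]
In the last step we discarded every second factor $\chi_S$, as we may since
all entries are non-negative, and used $M\one=\one$ and lemma \ref{lem:gap}.
Since $r$ is of order $\log n$, the right-hand side is at most $Nn^{-8\kappa}$
when $\kappa$ is small enough.
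\end{proof}

We fix this value of $\kappa$. In particular, every admissible pairing is good
up to time $\ell$.

\section{Counting argument}\label{sec:count}

There are $(N-1)!!$ pairings of $\cH$. The main result of this section is that
very few of them cease to be good at a given time.

\begin{proposition}\label{prop:count}
There is a constant $c_1>0$ such that, for
$\ell<t\leq c_1(\log n)^2/\log\log n$, the admissible pairings which are good
up to time $t-1$, but not up to time $t$, make up at most a proportion
$\exp(-c_1N(\log n)^2/t)$ of all pairings.
\end{proposition}

We assume throughout the section that $\ell<t\leq(\log n)^2$. Thus $t$ is
large, but every fixed power of $t$ is small compared with any negative power
of $\theta$. We consider a word of length $t$ and type $\nu$, and put
\begin{equation}\label{eq:param}
 p=\frac{\kappa}{32t},\qquad \tau=\theta^{3-\nu+1/8},\qquad
 \mu=\Bigl\lceil\frac{pN}{200}\Bigr\rceil,\qquad
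 R=\Bigl\lfloor\frac1{16}\log_2\frac1\theta\Bigr\rfloor .
\end{equation}
We shall carry out $R$ rounds of deletions. In each of them a fraction $p$ of
the ends is deleted at random, and $\mu$ of the deleted bonds can be
recovered.

\subsection{Locating a deleted bond}

An \emph{arc} for a weight $v$ is a product $Z=A_iJ_vA_{i+1}\cdots J_vA_j$ of
between $1$ and $t$ cyclically consecutive letters of the word. There are
$t^2$ arcs. A pair of distinct ends $\{h,h'\}$ is \emph{visible} for $v$ if
some arc has $|Z_{hh'}|>\theta^3$ or $|Z_{h'h}|>\theta^3$. Visibility depends
on the pairing only through $J_v$. Since arcs have norm at most $1$, each end
belongs to at most
\begin{equation}\label{eq:list}
 \Lambda=2t^2\theta^{-6}
\end{equation}
visible pairs. The next lemma says that, with few exceptions, a deleted bond
which influences $\Psi$ is visible.

\begin{lemma}\label{lem:visible}
Suppose that $\iota$ is good up to time $t-1$. For every weight $v$ there is a
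set $\mathcal X(v)$ of at most $2N/t^2$ ends with the following property. If
$v_h=0$, if neither $h$ nor $\iota h$ lies in $\mathcal X(v)$, and if
\begin{equation}\label{eq:influence}
 |\Psi(v^+)-\Psi(v)|\geq\theta^{3-\nu+1/2}
\end{equation}
for some weight $v^+$ which differs from $v$ only at $h$, then
$\{h,\iota h\}$ is visible for $v$.
\end{lemma}

\begin{proof}
Let $e(Z)$ be the number of exceptional positions in an arc $Z$. If
$e(Z)\leq1$, we absorb the factors $\Op(v)$ into the letters and apply lemma
\ref{lem:loop} and \eqref{eq:good}, obtaining
$\sum_h|Z_{hh}|\leq2Nt\,\theta^{2-e(Z)}$. Let $\mathcal X(v)$ be the set of
$h$ such that $|Z_{hh}|>t^5\theta^{2-e(Z)}$ for some arc $Z$. This inequality
cannot hold when $e(Z)=2$, so
$|\mathcal X(v)|\leq t^2\cdot2Nt/t^5=2N/t^2$.

Write $h'=\iota h$, and suppose that $\{h,h'\}$ is not visible. We have
$J_{v^+}=J_v+\Delta$, where $\Delta$ is supported on the entries $(h,h')$ and
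$(h',h)$, and these have modulus at most $1$. Expand $\Psi(v^+)-\Psi(v)$ in
powers of $\Delta$. There are at most $t^j$ terms with $j$ factors $\Delta$.
Each has the form $\tr(Z_1\Delta\cdots Z_j\Delta)$, where the arcs
$Z_1,\ldots,Z_j$ partition the word, so that $\sum_ie(Z_i)\leq\nu$.

For $j=1$ only the entries $(Z_1)_{hh'}$ and $(Z_1)_{h'h}$ occur, and the term
has modulus at most $2\theta^3$. For $j\geq2$ the term is a sum of $2^j$
products, each containing one entry of every $Z_i$, with both indices in
$\{h,h'\}$. Whether diagonal or not, this entry has modulus at most
$t^5\theta^{2-e(Z_i)}$. Consequently
\[
 |\Psi(v^+)-\Psi(v)|\leq2t\theta^3+\sum_{j\geq2}(2t^6)^j\theta^{2j-\nu}
 =\Ord\bigl(t^{12}\theta^{4-\nu}\bigr),
\]
which contradicts \eqref{eq:influence}.
\end{proof}

\subsection{One round of deletions}

Let $\varepsilon=n^{-2}$, and let $(\xi_h,\zeta_h)$, $h\in\cH$, be independent
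copies of the pair of random variables in lemma \ref{lem:random}, with
parameters $p$ and $\varepsilon$. Put $z_h=0$ if $\xi_h=0$, and $z_h=\zeta_h$
otherwise. The random weights $\xi$ and $z$ delete the same ends, each with
probability $p$, but put different phases on the others. The phases of $\xi$
will preserve the size of $\Psi$, and those of $z$ will preserve the influence
of individual bonds.

We call a weight $w$ \emph{pruned} if $|\Psi(w)-\Psi(w^h)|>\tau$ for every $h$
in its support.

\begin{lemma}\label{lem:round}
Let $\iota$ be admissible and good up to time $t-1$, and let $w$ be a pruned
weight with $|\Psi(w)|\geq N\theta^3$. With probability at least $p/160$, both
of the following hold:
\begin{itemize}
\item[\rm(a)] $|\Psi(w\xi)|\geq\frac12|\Psi(w)|$;
\item[\rm(b)] there are at least $\mu$ bonds which have both ends in the
support of $w$, have an end at which $\xi$ vanishes, and are visible for $wz$.
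\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity and lemma \ref{lem:random}(a), we have
$\E\Psi(w\xi)=\rho^{2t}\Psi(w)$, where $\rho=(1-p)/(1+p)$ and so
$\rho^{2t}\geq1-4pt\geq3/4$. By \eqref{eq:lip}, changing one $\xi_h$ changes
$\Psi(w\xi)$ by at most $4t$, so the Efron--Stein inequality bounds its
variance by $8Nt^2$. Chebyshev's inequality shows that (a) fails with
probability at most $128t^2/(N\theta^6)$, which is less than $p/160$ because
$\kappa\leq1/20$. It remains to show that (b) has probability at least $p/80$.

By proposition \ref{prop:escape}, the support $S$ of $w$ has more than $N/2$
elements. If $h\in S$ then $\iota h\in S$, since otherwise
$\Psi(w)=\Psi(w^h)$. For $h\in S$ consider the polynomial
\[
 X_h(y)=\Psi(wy)-\Psi\bigl((wy)^h\bigr).
\]
It is homogeneous of degree $2t$, is bounded by $2t$ on weights, and satisfies
$|X_h(\one)|>\tau$. Let $y_h=\varepsilon^p$, and let $y_g=\zeta_g$ for all
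ends $g\neq h$. Since $\varepsilon^{2pt}=\theta^{1/8}$, lemma
\ref{lem:random}(b) gives
\[
 \E\log|X_h(y)|\geq\log\bigl(\theta^{1/8}\tau\bigr)
 =\log\theta^{3-\nu+1/4}.
\]
We apply Markov's inequality to the non-negative variable
$\log(2t/|X_h(y)|)$, and find that
\begin{equation}\label{eq:markov}
 \mathbb P\bigl(|X_h(y)|<2\theta^{3-\nu+1/2}\bigr)
 \leq\frac{\log(2t)+(\frac{13}4-\nu)\log(1/\theta)}
 {\log t+(\frac{14}4-\nu)\log(1/\theta)}\leq\frac{19}{20}.
\end{equation}

Call $h\in S$ \emph{marked} if $\xi_h=0$ and
$|X_h(y)|\geq2\theta^{3-\nu+1/2}$. The second condition involves only the
variables at ends other than $h$, so $h$ is marked with probability at least
$p/20$. The number of marked ends has mean at least $pN/40$ and never exceeds
$N$. It is therefore at least $pN/80$ with probability at least $p/80$.

Let $v=wz$. For a marked end $h$, let $v^+$ be obtained from $v$ by replacing
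$v_h=0$ with $w_h\varepsilon^p$. In each component, $v^+$ is within
$\varepsilon$ of $wy$, and $v$ is within $\varepsilon$ of $(wy)^h$. By
\eqref{eq:lip},
\[
 |\Psi(v^+)-\Psi(v)|\geq|X_h(y)|-4tN\varepsilon\geq\theta^{3-\nu+1/2}.
\]
By lemma \ref{lem:visible}, the bond of $h$ is visible for $v$ unless it has
an end in $\mathcal X(v)$. If at least $pN/80$ ends are marked, this provides
at least $pN/160-2N/t^2\geq\mu$ bonds as in (b).
\end{proof}

\subsection{A short description of the graph}

\begin{proof}[Proof of proposition \ref{prop:count}]
We first reduce to finitely many words. A word is specified by a point of
$\cF\times\cF\times\cA\times\cA$ and one of at most $4^t$ patterns, which
assigns one of the four matrices to each position. This product set is the
unit ball of a complex normed space of real dimension at most $8dN$. For a
fixed pattern and pairing, the trace is a homogeneous polynomial of degree $t$
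on that space. Lemma \ref{lem:net} therefore provides, for each type $\nu$, a
list of at most $4^t(25t)^{8dN}$ words, which does not depend on the pairing,
with the following property. If $\Theta_\nu(t)>\theta^{3-\nu}$, then some word
on the list satisfies
\begin{equation}\label{eq:signal}
 |\Psi(\one)|>\tfrac12N\theta^{3-\nu}.
\end{equation}
Fix $\nu$ and a word on the list. Let $\mathcal B$ be the set of admissible
pairings which are good up to time $t-1$ and satisfy \eqref{eq:signal}.

\medskip\noindent\emph{The rounds.}
Let $(\xi^{(j)},z^{(j)})$, $1\leq j\leq R$, be independent copies of
$(\xi,z)$. Given $\iota\in\mathcal B$, we start from $w^{(0)}=\one$. In round
$j$ we first prune $w^{(j-1)}$: as long as the support of the current weight
$w$ contains an end $h$ with $|\Psi(w)-\Psi(w^h)|\leq\tau$, we replace $w$ by
$w^h$ for the first such $h$. This produces a pruned weight $u^{(j)}$, and we
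set
\[
 v^{(j)}=u^{(j)}z^{(j)},\qquad w^{(j)}=u^{(j)}\xi^{(j)}.
\]
The round \emph{succeeds} if (a) and (b) of lemma \ref{lem:round} hold for the
weight $u^{(j)}$.

Over all the rounds, each end is pruned at most once. Hence, if the first
$j-1$ rounds succeed,
\[
 |\Psi(u^{(j)})|\geq2^{-j}N\theta^{3-\nu}-N\tau
 \geq N\theta^{3-\nu}\bigl(\theta^{1/16}-\theta^{1/8}\bigr)\geq N\theta^3,
\]
and lemma \ref{lem:round} applies to round $j$, conditionally on the earlier
ones. All $R$ rounds thus succeed with probability at least $(p/160)^R$. By
averaging over $\mathcal B$, we can fix values of the $\xi^{(j)}$ and
$z^{(j)}$ for which all rounds succeed for at least $(p/160)^R|\mathcal B|$
pairings in $\mathcal B$.

\medskip\noindent\emph{The description.}
For each of these pairings, select in each round $\mu$ bonds as in (b). A bond
selected in round $j$ has an end outside the support of $w^{(j)}$, so it is
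not selected again. We record
\begin{enumerate}
\item for each end, the round (if any) in which it was pruned, and the round
(if any) in which its bond was selected;
\item the restriction of $\iota$ to the $N-2R\mu$ ends of unselected bonds.
\end{enumerate}
There are at most $(R+1)^{2N}(N-2R\mu-1)!!$ possible records.

We claim that each record comes from at most $\Lambda^{R\mu}$ pairings. The
first item determines all the weights $v^{(j)}$. We recover the selected bonds
in the order $j=R,\ldots,1$. When round $j$ is reached, every bond that is
still unknown was selected in one of the rounds $1,\ldots,j$, and so has an
end at which $v^{(j)}$ vanishes. The matrix $J_{v^{(j)}}$ is therefore known,
and so are the pairs visible for $v^{(j)}$. We now pass in order through the
ends of the bonds selected in round $j$. By \eqref{eq:list}, each end that is
not yet paired has at most $\Lambda$ possible partners. This leaves at most
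$\Lambda^\mu$ possibilities for the round, and proves the claim.

\medskip\noindent\emph{The count.}
From \eqref{eq:param}, $t>a\log n$ and $\kappa\leq a/4$, we have
$R\mu\leq N/4$. Thus $(N-1)!!\geq(N/2)^{R\mu}(N-2R\mu-1)!!$, and
\begin{equation}
 \frac{|\mathcal B|}{(N-1)!!}\leq\Bigl(\frac{160}p\Bigr)^R(R+1)^{2N}
 \Bigl(\frac{2\Lambda}N\Bigr)^{R\mu}.
\end{equation}
Here $2\Lambda/N\leq n^{-1/2}$, because $\kappa\leq1/20$, and
$R\mu\geq2c_2N(\log n)/t$ for some constant $c_2>0$. We sum over both types
and all words on the lists, and recall that $t\leq(\log n)^2$. The proportion
to be estimated is then at most
\begin{equation}\label{eq:balance}
 \exp\Bigl(C_2N\log\log n-c_2\frac{N(\log n)^2}{t}\Bigr)
\end{equation}
for some constant $C_2$. The proposition follows with
$c_1=\min\{c_2/2,\,c_2/(2C_2)\}$.
\end{proof}

\section{Quantum ergodicity beyond the Ehrenfest time}\label{sec:proofs}

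\begin{proof}[Proof of theorem \ref{thm:corr}]
Take $c\leq c_1/2$. Every admissible pairing is good up to time $\ell$. By
proposition \ref{prop:count}, those which are not good up to time $2T$ make up
at most a proportion $2T\exp(-c_1N(\log n)^2/(2T))$ of all pairings. Each
graph in $\cG_{n,d}$ is described by exactly $(d!)^n$ pairings, and the
proportion of pairings which describe simple graphs tends to
$\rme^{(1-d^2)/4}>0$ \cite{Bol}. For small enough $c$, it follows that outside
a proportion \eqref{eq:exceptional} of $\cG_{n,d}$, every admissible graph has
a pairing which is good up to time $2T$. Proposition \ref{prop:reduce} then
gives \eqref{eq:corr}, provided that $c\leq\kappa/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We apply theorem \ref{thm:corr} with
$T=\lfloor c(\log n)^2/\log\log n\rfloor$. Then $1/T$ is of order $\delta$, and
\eqref{eq:exceptional} is at most $(\log n)^{-n}$. Replacing $f$ by
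$(f-\langle f\rangle\one)/2$, we may assume that $\langle f\rangle=0$.

\medskip\noindent(i) We use the standard time average \cite{Zel,Sch2}. For
$1\leq T_1\leq T$ let
\[
 Y(k)=\frac1{T_1}\sum_{s=0}^{T_1-1}U(k)^s\Op(f)U(k)^{-s}.
\]
Every unit eigenvector $\phi$ of $U(k)$ satisfies
\begin{equation}\label{eq:average}
 |\langle\phi,\Op(f)\phi\rangle|=|\langle\phi,Y(k)\phi\rangle|
 \leq\|Y(k)\phi\|.
\end{equation}
For any integer $t$ we have
\begin{equation}\label{eq:expand}
 \tr(Y^*YU^t)=\frac1{T_1^2}\sum_{s,s'=0}^{T_1-1}
 \tr\bigl(\Op(f)^*U^{s-s'}\Op(f)U^{-(s-s'-t)}\bigr).
\end{equation}
Taking $t=0$, and using \eqref{eq:corr} and lemma \ref{lem:gap}, we get
\begin{equation}\label{eq:HS}
 \frac1N\tr(Y^*Y)\leq\frac2{T_1}\sum_{s\geq0}\lambda^{\lfloor s/2\rfloor}
 +n^{-c}=\Ord\Bigl(\frac1{T_1}\Bigr).
\end{equation}
Part (i) follows on taking $T_1=T$ and summing the square of
\eqref{eq:average} over the eigenbasis.

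\medskip\noindent(ii) The family $U(k)$ is analytic and unitary for real $k$.
It therefore has an analytic orthonormal eigenbasis $\phi_j(k)$, with
eigenvalues $\rme^{\rmi\alpha_j(k)}$ and $\alpha_j$ real analytic
\cite[Ch.~II]{Kato}. Differentiating the eigenvalue equation gives
\begin{equation}\label{eq:velocity}
 \alpha_j'(k)=\langle\phi_j(k),\mathbf L\phi_j(k)\rangle>0,\qquad
 \sum_j\alpha_j'(k)=2\cL .
\end{equation}
The spectrum consists of the positive points at which some $\alpha_j$ crosses
$2\pi\Z$. Writing $\{x\}$ for the fractional part of $x$, we obtain
\[
 \#\{m:k'<k_m\leq k''\}=\frac{\cL}\pi(k''-k')+F(k')-F(k''),\qquad
 F(k)=\sum_{j=1}^N\Bigl(\Bigl\{\frac{\alpha_j(k)}{2\pi}\Bigr\}-\frac12\Bigr).
\]
The inequalities of Koksma and Erd\H os--Tur\'an \cite[Ch.~2]{KN} give
\[
 F(k)=\Ord\Bigl(\frac NT+\sum_{t=1}^T\frac{|\tr U(k)^t|}t\Bigr).
\]
By \eqref{eq:corr} with $f=g=\one$, each trace here has modulus at most
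$Nn^{-c}$, so that $F(k)=\Ord(N/T)$. This proves (ii) for $I=(k',k'']$, and
the other kinds of interval follow by taking limits.

\medskip\noindent(iii) Constants may now depend on $L_{\max}$. The passage from
eigenvectors of $U(k)$ to the $\Phi_m$ is in the spirit of \cite{BeW}. Take
$T_1=\lfloor T/(4L_{\max})\rfloor$. We may assume that $T_1\geq1$, since
otherwise the bound is trivial for large $C'$. For $k_0\in\R$ and $0<r<1$, let
\[
 \omega(k)=\left(\frac{\sin(T_1(k-k_0)/2)}{T_1(k-k_0)/2}\right)^2,\qquad
 \mathcal I_r=\sum_{t\in\Z}r^{|t|}\int_\R\omega(k)
 \tr\bigl(Y(k)^*Y(k)U(k)^t\bigr)\,\rmd k .
\]
The function $\omega$ has integral $2\pi/T_1$, and its Fourier transform
vanishes outside $[-T_1,T_1]$. The entries of $Y^*Y$ are linear combinations
of exponentials $\rme^{\rmi kx}$ with $|x|\leq2L_{\max}T_1$, and those of
$U^t$ are combinations of exponentials with $|x|\geq|t|$. Hence only the terms
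with $|t|\leq3L_{\max}T_1$ contribute to $\mathcal I_r$. For such $t\neq0$,
equations \eqref{eq:expand} and \eqref{eq:corr} bound the trace by $Nn^{-c}$.
Together with \eqref{eq:HS}, this shows that $\mathcal I_r=\Ord(N/T^2)$,
uniformly in $r$ and $k_0$.

On the other hand, in terms of the Poisson kernel
$Q_r(\alpha)=\sum_tr^{|t|}\rme^{\rmi t\alpha}$,
\[
 \mathcal I_r=\sum_{j=1}^N\int_\R\omega(k)\,\|Y(k)\phi_j(k)\|^2\,
 Q_r(\alpha_j(k))\,\rmd k .
\]
The integrands are non-negative. As $r\to1$, each crossing of $2\pi\Z$ by
$\alpha_j$ contributes $2\pi\omega\|Y\phi_j\|^2/\alpha_j'$, and
$\alpha_j'\leq L_{\max}$ by \eqref{eq:velocity}. The sum of $\|Y\phi\|^2$ over
an orthonormal basis of an eigenspace does not depend on the basis, so
\[
 \sum_m\omega(k_m)\|Y(k_m)\Phi_m\|^2
 \leq\frac{L_{\max}}{2\pi}\liminf_{r\to1}\mathcal I_r=\Ord(N/T^2).
\]
We have $\omega(k)\geq1/2$ for $|k-k_0|\leq1/T_1$. An interval with
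$|I|\geq1/T$ is covered by $\Ord(T|I|)$ such windows, and \eqref{eq:average}
gives
\[
 \sum_{k_m\in I}|\langle\Phi_m,\Op(f)\Phi_m\rangle|^2=\Ord(N|I|/T).
\]
Finally $\cL\geq B$, so by (ii) the interval contains at least $B|I|/(2\pi)$
points of the spectrum once $|I|\geq2\pi C\delta$. This proves (iii).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Random regular graphs}

Choose a graph uniformly from $\cG_{n,d}$. By Friedman's theorem \cite{Fri},
condition (E) holds with probability tending to $1$, for any fixed
$\beta<d-2\sqrt{d-1}$.

To check (C), reveal a uniformly random pairing bond by bond, out to distance
$\ell$ from a given vertex. This takes $\Ord(q^\ell)$ steps, each of which
reaches a vertex already seen with probability $\Ord(q^\ell/n)$. The expected
number of vertices which are not tree-like is thus $\Ord(n^{2a\log q})$. If
$a(1+2\log q)<1$, Markov's inequality gives (C) with probability tending to
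$1$, and this remains true after conditioning the graph to be simple.

Consequently, with probability tending to $1$, a random $d$-regular graph
satisfies the conclusions of theorem \ref{thm:main} for all of its
quantisations at once.

\subsection{Ramanujan graphs}

Huang, McKenzie and Yau \cite{HMY} have shown that the proportion of graphs in
$\cG_{n,d}$ satisfying (E) with $\beta=d-2\sqrt{d-1}$ tends to a positive
limit. The conclusions of theorem \ref{thm:main} therefore hold for almost
every Ramanujan graph as well.

The bound \eqref{eq:exceptional} also shows how special a graph would have to
be for the rate in \cite{BW} to be sharp. Fix $\eta>0$ and take $T$ to be a
large multiple of $\log n$ in the proof of part (i). We find that the
admissible graphs which have $V(f,k)\geq\eta/\log B$ for even one
quantisation, energy and observable make up at most a proportion $n^{-c'n}$ of
$\cG_{n,d}$, where $c'>0$ depends on $\eta$.

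\subsection{The role of equi-transmission}

The absence of back-scattering is not enough for theorem \ref{thm:main}. Let
$d$ be even and take any graph in $\cG_{n,d}$, so that $B\geq2n$. A graph with
$n$ vertices and at least $3n/2$ bonds contains a cycle of length
$\Ord(\log n)$ \cite{AHL}. Removing such cycles one at a time, we find at
least a constant multiple of $B/\log B$ cycles with no bond in common. At each
vertex, pair the two bonds of every such cycle passing through it, pair the
remaining bonds arbitrarily, and let $\sigma_v$ be the resulting permutation
matrix. Its diagonal vanishes. If all lengths equal $1$, each cycle carries an
eigenfunction with $k=2\pi$, and part (ii) fails. For general reflectionless
matrices the logarithmic barrier in Weyl's law is thus attained on every such
graph. The step of our proof which excludes this example is proposition
\ref{prop:escape}.

We end with the limitations of the method. The time $(\log B)^2/\log\log B$
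comes from the balance in \eqref{eq:balance}. Each round recovers of order
$B/t$ bonds, each bond saves of order $\log B$ bits, and of order $\log B$
rounds are possible before the trace becomes too small to detect. Against this
stand the $\Ord(B\log\log B)$ bits which describe the quantisation and the
pruning. Whether an algebraic rate holds uniformly in the lengths remains
open. So does the question of whether the exceptional set in theorem
\ref{thm:main} can be removed, and in particular whether the theorem holds for
the arithmetic Ramanujan graphs considered in \cite{BW}.

\appendix
\section{Two lemmas on polynomials}

The first lemma is a standard consequence of a Bernstein-type inequality. It
is important for us that the loss in it is multiplicative.

\begin{lemma}\label{lem:net}
The closed unit ball of a complex normed space of real dimension $D$ contains
a set $\mathcal N$ of at most $(25t)^D$ points such that
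\[
 \max_{\|x\|\leq1}|X(x)|\leq2\max_{y\in\mathcal N}|X(y)|
\]
for every homogeneous complex polynomial $X$ of degree $t\geq1$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a maximal $1/(12t)$-separated subset of the ball.
Comparing volumes gives $|\mathcal N|\leq(1+24t)^D$. Let $|X|$ attain its
maximum over the ball at $x$, choose $y\in\mathcal N$ with
$\|x-y\|\leq1/(12t)$, and put $G(s)=X(x+s(y-x))$. For complex $|s|\leq12$,
homogeneity gives $|G(s)|\leq(1+1/t)^t|X(x)|\leq\rme|X(x)|$. By the Schwarz
lemma, $|G(1)-G(0)|\leq(\rme+1)|X(x)|/12\leq|X(x)|/2$.
\end{proof}

In the second lemma, part (a) is a variant of the averaging used in the Lloyd
model \cite{Llo}, and part (b) is Jensen's inequality.

\begin{lemma}\label{lem:random}
Let $0<p,\varepsilon<1$ and $\rho=(1-p)/(1+p)$. There are complex random
variables $\xi,\zeta$ such that $\xi=0$ and $|\zeta|=\varepsilon$ with
probability $p$, while $|\xi|=|\zeta|=1$ otherwise, and such that
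\begin{itemize}
\item[\rm(a)] $\E\,\xi^j=\rho^j$ for all integers $j\geq1$;
\item[\rm(b)] if $\zeta_1,\ldots,\zeta_r$ are independent copies of $\zeta$
and $X$ is a polynomial, then
\[
 \E\log|X(\zeta_1,\ldots,\zeta_r)|
 \geq\log|X(\varepsilon^p,\ldots,\varepsilon^p)| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be an arc of the unit circle of length $2\pi p$. The function
\[
 \varphi(s)=\exp\left(\frac{\log\varepsilon}{2\pi}
 \int_{\rme^{\rmi\alpha}\in\Gamma}
 \frac{\rme^{\rmi\alpha}+s}{\rme^{\rmi\alpha}-s}\,\rmd\alpha\right)
\]
is bounded and holomorphic in the unit disc, with $\varphi(0)=\varepsilon^p$.
Almost everywhere, its boundary values have modulus $\varepsilon$ on $\Gamma$
and modulus $1$ off $\Gamma$. Let $\gamma$ be uniform on the circle and put
$\zeta=\varphi(\gamma)$. Every bounded holomorphic function $G$ on the disc
satisfies $\E\log|G(\gamma)|\geq\log|G(0)|$. Applying this in one variable at
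a time gives (b).

The Poisson kernel satisfies $Q_\rho\geq(1-\rho)/(1+\rho)=p$. Let $\xi=0$ if
$\gamma\in\Gamma$. Otherwise let $\xi=\rme^{\rmi\alpha}$, where $\alpha$ is
independent of $\gamma$ and has density $(Q_\rho(\alpha)-p)/(2\pi(1-p))$ on
$[0,2\pi)$. For $j\geq1$,
\[
 \E\,\xi^j=\frac1{2\pi}\int_0^{2\pi}\rme^{\rmi j\alpha}
 \bigl(Q_\rho(\alpha)-p\bigr)\,\rmd\alpha=\rho^j. \qedhere
\]
\end{proof}

\end{document}
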